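\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\PV}{\textsc{Point-Vertex Art Gallery}}

\title{Topological Art in a Rectangle with Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest guard sets of a simple polygon $P$ form a space $V(P)$ under the
Hausdorff distance. Bertschinger, El Maalouly, Miltzow, Schnider and Weber proved
that $V(P)$ can have the homotopy type of any non-empty compact semi-algebraic set,
whether the guards must see all of $P$ or only its vertices. We give a short proof
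in which $P$ is a rectangle with triangular spikes, described by explicit coordinates.

The proof even yields a homeomorphism in both versions of the problem. For the
vertex version, this answers a question of the same authors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A polygon can usually be guarded optimally in many ways. This note is about the
shape of the space of all these solutions. We show that one kind of pocket, a
triangle, is enough to give this space any shape that a finite simplicial complex
can have. Definitions are collected in Section~\ref{sec:prelim}.

\paragraph{Universality.}
Call a geometric problem \emph{homotopy-universal} if every non-empty compact
semi-algebraic set is homotopy equivalent to the solution space of some instance,
and define \emph{homeomorphism-universal} in the same way. The model for results of
this kind is Mn\"ev's theorem on realization spaces of point
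configurations~\cite{Mnev}.

\paragraph{Art Gallery Problem.}
Abrahamsen, Adamaszek and Miltzow~\cite{AAM} showed that the art gallery problem is
$\exists\R$-complete. Its homotopy-universality is the main theorem of Bertschinger
et al.~\cite{BEMSW}. Their theorem also covers \PV, where guards may stand anywhere
but need to see only the vertices. Stade and Tucker-Foltz~\cite{ST} then obtained
homeomorphism-universality with a structurally simpler polygon. Their argument needs
pairs of guards that share the work of seeing an edge, so it does not apply to \PV.
Whether that version is homeomorphism-universal is posed as an open problem
in~\cite{BEMSW}, and we know of no earlier answer.

\paragraph{Results.}
A single construction gives both universality theorems and settles the open case.

\begin{theorem}[Universality]
\label{thm:main}
Let $S$ be a non-empty compact semi-algebraic set. There is a simple polygon $P$
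with rational vertices such that $V(P)$ is homeomorphic, and hence homotopy
equivalent, to $S$. Moreover, the art gallery problem and \PV{} have the same
optimal solutions on $P$.
\end{theorem}

\noindent
We prove this in Section~\ref{sec:realization} and give examples in
Section~\ref{sec:examples}.

\paragraph{Proof Ideas.}
Each guard is confined to a short horizontal segment, and its position is a
variable in $[0,1]$. A thin spike whose view touches some of the segments at
endpoints imposes a clause: one of those guards must stand at the touched endpoint.
The catch is that the endpoints in a clause must be collinear. Stade and
Tucker-Foltz get around this by giving each clause its own copies of the variables.

We instead choose a formula for which collinearity is easy to arrange. After a
barycentric subdivision, $S$ is described by clauses of length two and just one
long clause. We split each variable between two guards that move one after the
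other. The first guards carry the short clauses and are placed along a parabola,
where any two of them span a line of their own. The second guards carry the long
clause and are placed along a line. Nothing has to be copied.

The building blocks are not ours. Guard segments are used in~\cite{AAM}, and the
way to enforce one with three spikes comes from~\cite{BEMSW}; see also~\cite{ST}.
The rectangular room and the clause spikes are as in~\cite{ST}. Brod\'en, Hammar
and Nilsson~\cite{BHN} had earlier encoded lines by spikes on a box. Both
\cite{BEMSW} and~\cite{ST} represent a simplicial complex by faces of a cube,
following Blass and Holszty\'nski~\cite{BH}; we do this directly, by the standard
radial projection. Guards that move one after the other resemble the dummy guards
of~\cite{BEMSW}. Our contribution is the formula together with its placement in the
plane.

\paragraph{Simplicity.}
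The proof in~\cite{BEMSW} has four kinds of guards and a two-corridor gadget for
disjunctions. Its extra guards create extra dimensions, which are removed by
analyzing the fibers of a projection and applying theorems of Smale and Whitehead.
The proof in~\cite{ST} avoids this, but it must design a copying gadget, verify it,
and fit all its instances into one wall.

Our proof has none of these steps. It uses only the two elementary gadgets
of~\cite{ST}, and the work of the copying gadget is done by a change of variables
and a table with three rows. Every spike is seen completely by a single guard, so
all visibility questions reduce to whether a point lies in a cone. The only
substantial theorem we import is that compact semi-algebraic sets can be
triangulated, which is also the first step of both earlier proofs.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Art Gallery Problem.}
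Polygons are closed regions. A point $g\in P$ \emph{sees} $q\in P$ if the segment
$\seg(g,q)$ lies in $P$. The art gallery problem asks for a smallest set
$G\subset P$ of \emph{guards} that together see every point of $P$. In \PV, they
must see every vertex of $P$.

\paragraph{Solution Space.}
We write $V(P)$ for the set of optimal solutions. Guards are unlabeled, and the
topology is given by the Hausdorff distance
\[
d_H(G,G')=\max\Big\{\max_{g\in G}\min_{g'\in G'}\|g-g'\|,\
                    \max_{g'\in G'}\min_{g\in G}\|g-g'\|\Big\}.
\]

\paragraph{Semi-Algebraic Sets.}
A subset of $\R^d$ is \emph{semi-algebraic} if it is a finite union of sets, each
defined by finitely many strict or weak polynomial inequalities. The
\emph{triangulation theorem} states that every compact semi-algebraic set is
homeomorphic to a finite simplicial complex~\cite[Theorem~9.2.1]{BCR}.

\paragraph{Clique Complexes.}
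Let $\Gamma$ be a graph on $\{1,\dots,n\}$, where $n\ge1$. A \emph{non-edge} is an
unordered pair of distinct non-adjacent vertices. The \emph{clique complex} of
$\Gamma$ has one simplex for each clique. As a space, it is
\[
X(\Gamma)=\Big\{t\in\R_{\ge0}^n \;:\; \sum_i t_i=1,\ \
t_it_j=0\text{ for every non-edge }ij\Big\}.
\]

\paragraph{Cones.}
For non-collinear points $a,b,b'$ in the plane, $\cone(a;b,b')$ is the union of the
rays from $a$ through the points of $\seg(b,b')$. It is closed and convex, and we
call $a$ its \emph{tip}.

\section{Realization of Clique Complexes}
\label{sec:realization}

This section contains the whole proof of the main theorem.

\begin{restated}[Universality]
Let $S$ be a non-empty compact semi-algebraic set. There is a simple polygon $P$
with rational vertices such that $V(P)$ is homeomorphic, and hence homotopy
equivalent, to $S$. Moreover, the art gallery problem and \PV{} have the same
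optimal solutions on $P$.
\end{restated}

We pass from $S$ to a graph, from the graph to a formula, and from the formula to a
polygon. The first step is standard.

\begin{lemma}
\label{lem:graph}
There is a graph $\Gamma$ such that $X(\Gamma)$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
Triangulate $S$. Let the vertices of $\Gamma$ be the non-empty simplices, and join
two of them if one contains the other. The cliques are the chains of simplices, so
$X(\Gamma)$ is the barycentric subdivision of the triangulation.
\end{proof}

Fix such a graph $\Gamma$ on $\{1,\dots,n\}$. Throughout, $i,j,m$ range over
$\{1,\dots,n\}$, and $k$ ranges over $\{\pm1,\dots,\pm n\}$.

\paragraph{Writing the Formula.}
We use $2n$ variables $z_k\in[0,1]$. Let $Z\subset[0,1]^{2n}$ be the set of
assignments that satisfy the following \emph{clauses}:
\begin{align*}
A_{ij}:\quad & z_i=0\ \lor\ z_j=0 && \text{for every non-edge } ij,\\
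B_i:\quad    & z_i=1\ \lor\ z_{-i}=1 && \text{for every vertex } i,\\
C:\quad      & z_{-1}=0\ \lor\ \dots\ \lor\ z_{-n}=0.
\end{align*}
Each clause compares all its variables with the same constant $c\in\{0,1\}$, which
we call its \emph{value}.

\begin{lemma}
\label{lem:formula}
The set $Z$ is homeomorphic to $X(\Gamma)$.
\end{lemma}

\begin{proof}
Clause $B_i$ says that $(z_i,z_{-i})$ lies on the path from $(0,1)$ via $(1,1)$ to
$(1,0)$ along two sides of the unit square. The arc length $t_i=z_i+1-z_{-i}$ maps
this path homeomorphically onto $[0,2]$. On the path, $z_i=0$ is equivalent to
$t_i=0$, and $z_{-i}=0$ is equivalent to $t_i=2$. Hence $Z$ is homeomorphic to
\[
\big\{t\in\R_{\ge0}^n \;:\; \max_i t_i=2,\ \
t_it_j=0\text{ for every non-edge }ij\big\}.
\]
The map $t\mapsto t/\sum_i t_i$ is a homeomorphism from this set to $X(\Gamma)$,
with inverse $t\mapsto 2t/\max_i t_i$.
\end{proof}

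\paragraph{Turning Clauses into Lines.}
Give the variable $z_k$ the point $p_k=(x_k,k)$, where
\[
x_i=2i^2\qquad\text{and}\qquad x_{-i}=0.
\]
Give each clause a line $x=f(y)$, as listed in the second column of the table
below. Figure~\ref{fig:lines} shows an example.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{clause} & f(y) & x_m-f(m) & x_{-m}-f(-m)\\ \hline
A_{ij} & 2(i+j)y-2ij & 2(m-i)(m-j) & 2(i+j)m+2ij\\
B_i    & iy+i^2      & (m-i)(2m+i) & i(m-i)\\
C      & 0           & 2m^2        & 0
\end{array}
\]
The last two columns show that, for every clause,
\begin{equation}
\label{eq:incidence}
x_k-f(k)\text{ is an integer, and it is zero if and only if $z_k$ occurs in the clause.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.25cm,y=0.5cm]
\begin{scope}
\clip (-5,-4.8) rectangle (37,4.8);
\draw[red]  (-46,-5)--(34,5);
\draw[red]  (-76,-5)--(44,5);
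\draw[blue,dashed] (-4,-5)--(6,5);
\draw[blue,dashed] (-6,-5)--(14,5);
\draw[blue,dashed] (-6,-5)--(24,5);
\draw[blue,dashed] (-4,-5)--(36,5);
\draw[thick] (0,-5)--(0,5);
\end{scope}
\foreach \a/\b in {2/1,8/2,18/3,32/4}{
  \fill (\a,\b) circle[radius=2pt];
  \node[above] at (\a,\b) {\small $p_{\b}$};
  \fill (0,-\b) circle[radius=2pt];
  \node[left] at (0,-\b) {\small $p_{-\b}$};
}
\end{tikzpicture}
\caption{The points and lines when $\Gamma$ is the $4$-cycle, so that $X(\Gamma)$
is a circle. The lines of $A_{13}$ and $A_{24}$ are red, those of $B_1,\dots,B_4$
are dashed, and that of $C$ is vertical.}
\label{fig:lines}
\end{figure}

Different clauses have different sets of variables, so by~\eqref{eq:incidence} they
have different functions $f$. The difference of two such functions is a non-zero
integer constant or has non-zero slope. We can therefore choose an integer
$H\ge n+2$, and then an integer $W\ge 2n^2+2$, such that
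\begin{equation}
\label{eq:far}
|f(y)-\tilde f(y)|\ge1\quad\text{and}\quad |f(y)|\le W-2
\qquad\text{for all }y\in[H-1,H],
\end{equation}
whenever $f$ and $\tilde f$ belong to different clauses. Define the \emph{frame}
and the \emph{room} as
\[
F=[-W,W]\times[-H,H],\qquad R=[-W+1,W-1]\times[-H+1,H-1].
\]
We call the sides of $R$ \emph{walls}. We next define a family of cones with tips
on the boundary of $F$; see Figure~\ref{fig:spikes}. Each cone will contribute one
spike to the polygon.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[blue,opacity=0.15] (-5,0)--(3,0)--(3,0.8)--cycle;
\fill[blue,opacity=0.15] (5,0)--(-3,0)--(-3,-0.8)--cycle;
\fill[green!60!black,opacity=0.3] (-5,-1)--(3,0.6)--(3,0.143)--cycle;
\fill[red,opacity=0.25] (1.25,2.5)--(-0.75,-1.5)--(-1.95,-1.5)--cycle;
\draw[thick,line join=round] (-3,-1.5)--(3,-1.5)--(3,-0.2)--(5,0)--(3,0)--(3,1.5)
  --(0.75,1.5)--(1.25,2.5)--(0.45,1.5)--(-3,1.5)--(-3,0.2)--(-5,0)--(-3,0)
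  --(-3,-0.6)--(-5,-1)--(-3,-0.714)--cycle;
\draw[line width=2pt] (0,0)--(2,0);
\node[below] at (1.4,-0.03) {\small $s_k$};
\node[left]  at (-5,0)  {\small $U_k$};
\node[left]  at (-5,-1) {\small $E_k$};
\node[right] at (5,0)   {\small $D_k$};
\node[right] at (1.25,2.4) {\small clause of value $0$};
\node at (2.6,-1.15) {$R$};
\end{tikzpicture}
\caption{Three cones meet in the guard segment $s_k$. The cone of a clause
containing $z_k=0$ touches $s_k$ only at its left endpoint. Not to scale.}
\label{fig:spikes}
\end{figure}

\paragraph{Placing Guard Segments.}
We represent the number $z_k\in[0,1]$ by a guard at
\[
g_k(z_k)=\big(x_k+\tfrac14 z_k,\ k\big).
\]
These positions form the \emph{guard segment} $s_k\subset R$. It lies in the
\emph{$k$-th band} $\{(x,y):|y-k|\le\frac14\}$, and the $2n$ bands are pairwise
disjoint. For every $k$ we take three cones:
\begin{align*}
U_k&=\cone\big((-W,k);\ (W,k),\ (W,k+\tfrac14)\big),\\
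D_k&=\cone\big((W,k);\ (-W,k),\ (-W,k-\tfrac14)\big),\\
E_k&=\cone\big((-W,k-\tfrac14);\ g_k(0),\ g_k(1)\big).
\end{align*}

\begin{lemma}
\label{lem:segment}
We have $U_k\cap D_k\cap E_k=s_k$. Every point of $U_k\cup D_k\cup E_k$ with
$|x|\le W$ lies in the $k$-th band.
\end{lemma}

\begin{proof}
The cones $U_k$ and $D_k$ both contain $s_k$ and lie on opposite sides of the line
$y=k$. The cone $E_k$ meets this line exactly in $s_k$. This gives the first claim.
The second is immediate for $U_k$ and $D_k$. A ray of $E_k$ starts at $x=-W$ at
height $k-\frac14$ and reaches height $k$ at some $x\ge0$. So it rises to height at
most $k+\frac14$ by $x=W$.
\end{proof}

\paragraph{Encoding Clauses.}
Let $I_0=[-\frac14,0]$ and $I_1=[\frac14,\frac12]$, so that $c/4$ is an endpoint of
$I_c$. Consider a clause with value $c$ and line $x=f(y)$, and call $x-f(y)$ the
\emph{offset} of the point $(x,y)$. The \emph{cone of the clause} has as its tip
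the point of height $H$ and offset $c/4$. It is spanned by the segment of points of
height $-H$ and offset in $I_c$.

\begin{lemma}
\label{lem:clause}
Every point of this cone with $|y|\le H$ has offset in $I_c$. The cone contains
$g_k(z_k)$ if and only if $z_k$ occurs in the clause and $z_k=c$.
\end{lemma}

\begin{proof}
The part of the cone with $|y|\le H$ is a triangle. The offset is an affine
function and lies in $I_c$ at the three corners, which gives the first claim. One
side of the triangle consists of all points with offset $c/4$ and $|y|\le H$.

The offset of $g_k(z_k)$ is $d+z_k/4$, where $d=x_k-f(k)$ is an integer and
$z_k/4\in[0,\frac14]$. This can lie in $I_c$ only if $d=0$ and $z_k=c$. Conversely,
in that case the offset is $c/4$, so the point is in the cone. Now
apply~\eqref{eq:incidence}.
\end{proof}

\paragraph{Completing the Art Gallery.}
Each of our cones has its tip on the left, right or top side of $F$. The line
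through the corresponding wall of $R$ cuts off a closed triangle from the cone. We
call this triangle the \emph{spike} of the cone, and its side on that line the
\emph{base}. Let $P$ be the union of $R$ and all spikes.

\begin{lemma}
\label{lem:simple}
The spikes are pairwise disjoint, and each base lies in the relative interior of
its wall. Hence $P$ is a simple polygon contained in $F$, with rational vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:segment}, the spikes of $U_k,D_k,E_k$ lie in the $k$-th band,
where $|y|<H-1$. So their bases are inside the walls, and such spikes for different
$k$ are disjoint. The spike of $D_k$ is on the right. Those of $U_k$ and $E_k$ are
on the left, the first in $y\ge k$ and the second in $y<k$.

By Lemma~\ref{lem:clause}, the points of a clause spike satisfy $H-1\le y\le H$ and
$-\frac14\le x-f(y)\le\frac12$. By~\eqref{eq:far}, these spikes are pairwise
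disjoint and lie in $|x|<W-1$. So their bases are inside the top wall, and they
miss the left and right spikes.
\end{proof}

\paragraph{Solution Space.}
The next lemma is all we need to know about visibility in $P$.

\begin{lemma}
\label{lem:see}
Let $K$ be one of our cones. Every point of $P$ that sees the tip of $K$ lies in
$K$. Every point of $K\cap R$ sees the whole spike of $K$.
\end{lemma}

\begin{proof}
Near the tip, $P$ coincides with $K$. So a segment in $P$ that starts at the tip
follows a ray of $K$. For the second claim, let $g\in K\cap R$ and let $q$ be in
the spike. The segment $\seg(g,q)$ lies in $K$ and meets the line of the wall,
necessarily in a point $r$ of the base. By convexity, $\seg(g,r)$ lies in $R$ and
$\seg(r,q)$ lies in the spike.
\end{proof}

For $z\in[0,1]^{2n}$, let $G(z)$ be the set of the $2n$ guards $g_k(z_k)$.

\begin{lemma}
\label{lem:solutions}
For a set $G\subset P$ of at most $2n$ guards, the following are equivalent:
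\begin{itemize}
\item[(a)] $G$ sees every point of $P$;
\item[(b)] $G$ sees every vertex of $P$;
\item[(c)] $G=G(z)$ for some $z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies (b).

Assume (b). The tips are vertices of $P$, so every cone contains a guard by
Lemma~\ref{lem:see}. As $G\subset F$, Lemma~\ref{lem:segment} shows that any guard
in $U_k$, $D_k$ or $E_k$ lies in the $k$-th band. There are $2n$ disjoint bands, so
each contains exactly one guard and there are no other guards. The guard of the
$k$-th band must then lie in all of $U_k,D_k,E_k$, that is, on $s_k$. Thus $G=G(z)$
for some $z\in[0,1]^{2n}$. The cone of each clause also contains a guard, so $z$
satisfies every clause by Lemma~\ref{lem:clause}. This proves (c).

Assume (c). All guards lie in $R$, and any one of them sees all of $R$. By
Lemmas~\ref{lem:segment} and~\ref{lem:clause}, every cone contains a guard. By
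Lemma~\ref{lem:see}, every spike is seen. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:graph} and~\ref{lem:formula}, the set $Z$ is homeomorphic to $S$
and in particular non-empty. So Lemma~\ref{lem:solutions} shows that, in both
versions of the problem, the optimum is $2n$ and the optimal solutions are exactly
the sets $G(z)$ with $z\in Z$. Two points on the same guard segment are at distance
at most $\frac14$, while points on different guard segments are at distance at
least $1$. Therefore
\[
d_H\big(G(z),G(z')\big)=\tfrac14\max_k|z_k-z'_k|,
\]
and $z\mapsto G(z)$ is a homeomorphism from $Z$ to $V(P)$.
\end{proof}

\section{Tangible Examples}
\label{sec:examples}

The construction applies to any graph. If $\Gamma$ has $n$ vertices and $e$
non-edges, then $P$ has $6n$ spikes for guard segments and $e+n+1$ for clauses. It
thus has $21n+3e+7$ vertices and needs $2n$ guards.

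\paragraph{Spheres.}
Remove a perfect matching from the complete graph on $2d+2$ vertices. The clique
complex is the boundary of the $(d+1)$-dimensional cross-polytope. We obtain the
$d$-sphere with $4d+4$ guards in a polygon with $45d+52$ vertices.

\paragraph{M\"obius Strip.}
Join two residues modulo $7$ if they differ by $\pm1$ or $\pm2$. The maximal
cliques are the seven triangles $\{i,i+1,i+2\}$. They form a closed strip whose
boundary edges $\{i,i+2\}$ make up a single cycle, so the strip is a M\"obius
strip. Here $n=e=7$, which gives $14$ guards in a polygon with $175$ vertices.

\section{Conclusion}
\label{sec:conclusion}

Rectangles with triangular spikes realize every non-empty compact semi-algebraic
set up to homeomorphism, and it makes no difference whether the vertices, the
boundary or the whole polygon must be seen. The polygon has $O(n^2)$ vertices for a
clique complex on $n$ vertices. As in~\cite{BEMSW,ST}, the triangulation may be much
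larger than the description of $S$, so the construction says nothing about
$\exists\R$-hardness. It would be interesting to know how few guards suffice to
realize a given space, for instance the projective plane.

\end{document}
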